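\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\finseq}[2]{s^F_{#1}(#2)}
\newcommand{\finseqeq}[2]{e^F_{#1}(#2)}
\newcommand{\indec}[2]{z^F_{#1}(#2)}
\newcommand{\pfin}[1]{\wp_{\mathrm{fin}}(#1)}
\newcommand{\pfinz}[1]{\wp'_{\mathrm{fin}}(#1)}
\DeclareMathOperator{\im}{im}

\title{Bounding finite-image sequences by contracting their tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a well-quasi-order, and let $\finseq{\omega^k}{X}$ be the set of
finite-image sequences over $X$ of length less than $\omega^k$, ordered by
embedding.  Altman bounded its maximal order type by a $(k+1)$-times
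exponential function of the maximal order type of $X$.  We give a short proof
of his theorem, with exactly the same bounds.  The proof iterates one explicit
map: in each block of length $\omega$, replace a tail by the set of letters
that recur in it.  This map reflects the order and lowers $k$ by one.  We also
note that a lower bound with the same number of exponentials holds for every
$k\ge1$, for a suitable $X$ of any given infinite type.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a well-quasi-order.  By Higman's Lemma \cite{Higman}, the set $X^*$
of finite words over $X$ is well-quasi-ordered by embedding.  Nash-Williams
\cite{NW} proved the same, for every ordinal $\alpha$, of the set
$\finseq{\alpha}{X}$ of sequences that have length less than $\alpha$ and take
only finitely many values.  A well-quasi-order $Y$ is measured by its
\emph{type} $o(Y)$, the greatest ordinal obtained by identifying equivalent
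elements and extending the order to a linear one; this maximum exists by a
theorem of de Jongh and Parikh \cite{DJP}.  How large can
$o(\finseq{\alpha}{X})$ be, given $\alpha$ and $o(X)$?

For $\alpha=\omega$ the answer is due to de Jongh, Parikh, and Schmidt
\cite{DJP,Schmidt}.  For longer sequences the natural starting point is the
work that preceded Nash-Williams's: Rado \cite{Rado} obtained
well-quasi-orderedness for $\alpha=\omega^3$, and Erd\H{o}s and Rado \cite{ER}
for all $\alpha<\omega^\omega$.  Altman \cite{Altman} observed that for
$\alpha=\omega^k$ the latter argument leads to a tower of $2k$ exponentials,
and he shortened the tower by using finite sets in place of finite words.  His
main result is the subject of this paper:

\begin{thm}[Altman]
\label{upper-intro}
Let $1\le k<\omega$.  Then $o(\finseq{\omega^k}{X})$ has an upper bound built
from $o(X)$ with $k+1$ nested exponentials.  (The exact statement, which also
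covers sequences of length equal to $\omega^k$ and indecomposable sequences,
is Theorem~\ref{upper}.)
\end{thm}

Altman's proof recursively assigns sequences to nested finite sets.  One
induction shows that this assignment is monotone and well defined up to
equivalence.  A second, which is the main part of the work, shows that every
sequence is equivalent to a finite concatenation of the assigned ones; it
involves a reduction to finite $X$ and an auxiliary sequence over an alphabet
of pairs.  Related representations appear in other recent work.  Chopra and
Pakhomov \cite{CP} match indecomposable sequences with finite leaf-labelled
trees in order to compute $o(\finseq{\omega^\omega}{X})$, and Pakhomov and
Sold\`a \cite{PS} reprove Nash-Williams's theorem by passing from
indecomposable sequences to a hierarchy of sets over $X$.

We show that Theorem~\ref{upper-intro} needs no representation theorem.  For
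each $j\ge1$ there is an order-reflecting map
\[
c:\finseq{\omega^{j+1}}{X}\longrightarrow
\finseq{\omega^{j}}{X\amalg\pfinz{X}},
\]
where $\pfinz{X}$ is the set of nonempty finite subsets of $X$.  It is given by
the same rule for all $j$, and neither its definition nor its verification
uses induction on $j$.  Applying it $k-1$ times turns a sequence of length
less than $\omega^k$ into a finite word, and the bound can be read off.  The
only outside results used are basic facts about types and the estimates for
finite words and finite sets, all of which Altman's proof uses as well.

The proof is in Section~\ref{secproof}, and other lengths below
$\omega^\omega$ are treated in Section~\ref{cnf}.  Section~\ref{seclower},
which is independent of the upper bound, concerns lower bounds.  Altman gave
one for $k=2$ and raised the question of larger $k$.  Combining his embeddings
with a width inequality of Abriola et al.\ \cite{Abriola} gives:

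\begin{thm}
Let $\beta$ be an ordinal and $1\le k<\omega$, and suppose that $k\le2$ or that
$\beta$ is infinite.  Then for some $X$ of type $\beta$, the ordinal
$o(\finseq{\omega^k}{X})$ has a lower bound built from $\beta$ with $k+1$
nested exponentials.  (The exact statement is Theorem~\ref{lower}.)
\end{thm}

\section{Preliminaries}
\label{prelim}

A \emph{sequence} over a quasi-order $Y$ is a function from an ordinal, its
length, to $Y$.  Its values are its \emph{letters}, and $\im(s)$ is the set of
letters of $s$.  A \emph{tail} is what remains when an initial segment,
possibly empty, is deleted.

\begin{defns}
An \emph{embedding} of $s$ in $t$ is a strictly increasing map $g$ from the
positions of $s$ to those of $t$ with $s(\xi)\le t(g(\xi))$ for all $\xi$.  We
write $s\le t$ if there is one, and $s\equiv t$ if $s\le t\le s$.  A nonempty
sequence is \emph{indecomposable} if it embeds in each of its nonempty tails.

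As in \cite{Altman}, the finite-image sequences of length less than $\alpha$
form $\finseq{\alpha}{Y}$, those of length exactly $\alpha$ form
$\finseqeq{\alpha}{Y}$, and the indecomposable ones of length exactly $\alpha$
form $\indec{\alpha}{Y}$.  Thus $\finseq{\omega}{Y}=Y^*$.
\end{defns}

A map $f:A\to B$ of quasi-orders is \emph{order-reflecting} if $f(a)\le f(a')$
implies $a\le a'$.  It need not be monotone or respect equivalence.  If such a
map exists and $B$ is a well-quasi-order, then so is $A$, and $o(A)\le o(B)$.
Indeed, $f$ takes bad sequences (those with no $i<j$ such that $a_i\le a_j$) to
bad sequences, and the type is the rank of the tree of finite bad sequences
\cite{KT}.

In a disjoint union $A\amalg B$, elements of different summands are distinct
and incomparable.  A product $A\times B$ is ordered coordinatewise.  If $A$ and
$B$ are well-quasi-orders then so are these, and by \cite{DJP}
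\[
o(A\amalg B)=o(A)\oplus o(B),\qquad o(A\times B)=o(A)\otimes o(B),
\]
where $\oplus$ and $\otimes$ are the natural sum and product.

\begin{thm}[Higman, de Jongh, Parikh, Schmidt \cite{Higman,DJP,Schmidt}]
\label{words}
If $Y$ is a well-quasi-order, then $Y^*$ is a well-quasi-order of type
$h(o(Y))$, where
\[
h(\beta)=
\begin{cases}
1 & \text{if }\beta=0,\\
\omega^{\omega^{\beta-1}} & \text{if }0<\beta<\omega,\\
\omega^{\omega^{\beta+1}} & \text{if }\beta=\varepsilon+n\text{ with }
   \omega^\varepsilon=\varepsilon\text{ and }n<\omega,\\
\omega^{\omega^{\beta}} & \text{otherwise.}
\end{cases}
\]
\end{thm}

The function $h$ is nondecreasing, since $\beta^*\subseteq\gamma^*$ whenever
$\beta\le\gamma$.

The set $\pfin{Y}$ of finite subsets of $Y$ is ordered by letting $S\le T$ when
every member of $S$ is less than or equal to some member of $T$.

\begin{thm}[{Abriola et al.\ \cite[Theorem~3.3]{Abriola}}]
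\label{sets}
If $Y$ is a well-quasi-order, then $\pfin{Y}$ is a well-quasi-order of type at
most $2^{o(Y)}$.
\end{thm}

The empty set lies strictly below all the others, so the suborder $\pfinz{Y}$
of nonempty sets satisfies $1+o(\pfinz{Y})=o(\pfin{Y})$.  Hence
$o(\pfinz{Y})\le-1+2^{o(Y)}$, where $-1+\gamma$ is the ordinal $\delta$ with
$1+\delta=\gamma$.

\section{Proof of the upper bound}
\label{secproof}

Two ideas below go back to Erd\H{o}s and Rado \cite{ER}, for whose proof we
follow the account in \cite{Altman}: cutting a sequence into blocks of length
$\omega$, and describing a block by a finite prefix and the letters that occur
infinitely often.  The use of finite sets to control the type, and the orders
$P_k$ and $Q_k$, are Altman's.  He cuts in the other direction, into $\omega$
parts of length $\omega^{k-1}$, and must then assemble the descriptions of
those parts.  Our observation is that if one cuts as Erd\H{o}s and Rado do,
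leaves each prefix spelled out, and turns only the tail into a set, then the
alphabet grows by exactly one step of Altman's recursion and there is nothing
to assemble.

Call a sequence of length $\omega$ \emph{recurrent} if each of its letters
occurs infinitely often.  Every finite-image sequence of length $\omega$ has a
recurrent tail, since only finitely many of its positions carry a letter that
occurs finitely often.

\begin{defn}
\label{contraction}
Let $s$ be a finite-image sequence over a quasi-order $Y$.  Cut $s$ just before
each limit position, obtaining \emph{blocks} of length $\omega$ followed by a
finite, possibly empty, remainder.  In each block, replace the longest
recurrent tail $r$ by the single letter $\im(r)\in\pfinz{Y}$.  Leave all other
letters of $s$ as they are.  The result is the \emph{contraction} $c(s)$, a
sequence over $Y\amalg\pfinz{Y}$.
\end{defn}

Thus $s$ is a concatenation of \emph{pieces}, one for each position of $c(s)$.
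A letter of $Y$ stands for itself, and a letter $S\in\pfinz{Y}$ stands for a
recurrent sequence with image $S$.

\begin{prop}
\label{key}
Let $s$ and $t$ be finite-image sequences over $Y$.
\begin{enumerate}
\item The sequence $c(s)$ has finite image.
\item If $c(s)\le c(t)$, then $s\le t$.
\item Let $1\le j<\omega$.  If the length of $s$ is less than (equal to)
$\omega^{j+1}$, then that of $c(s)$ is less than (respectively, equal to)
$\omega^j$.
\item Every nonempty tail of $c(s)$ is $c(s')$ for some nonempty tail $s'$ of
$s$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Each letter of $c(s)$ is an element or a subset of the finite set $\im(s)$.

(2) Let $g$ embed $c(s)$ in $c(t)$.  Let $u$ be the $\xi$th piece of $s$ and
$v$ the $g(\xi)$th piece of $t$.  Either $u$ and $v$ are single letters with
$u\le v$, or both are recurrent and $\im(u)\le\im(v)$.  In the second case each
letter of $u$ is dominated at infinitely many positions of $v$, so we can embed
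$u$ in $v$ by placing its letters one after another.  Since $g$ is strictly
increasing, these embeddings of pieces together embed $s$ in $t$.

(3) Write the length of $s$ as $\omega^2\gamma+\delta$ with $\delta<\omega^2$.
Each block contracts to a nonempty finite word.  So each of the $\gamma$
successive segments of length $\omega^2$ contracts to one of length $\omega$,
and the last $\delta$ positions contract to a finite word.  If
$\gamma<\omega^{j-1}$, the resulting length is less than
$\omega(\gamma+1)\le\omega^j$.  If $\gamma=\omega^{j-1}$ and $\delta=0$, it is
$\omega^j$.

(4) Let $s'$ begin with the piece that corresponds to the first position of the
given tail.  This cut removes no part of the longest recurrent tail of the
block, if any, in which it falls.  So the pieces of $s'$ are just the remaining
pieces of $s$.
\end{proof}

It remains to iterate $c$.  The bounds involve the following functions from
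\cite{Altman}.

\begin{defn}
For an ordinal $\beta$, put $q_0(\beta)=0$ and $p_0(\beta)=\beta$, and for
$k\ge1$ put
\[
q_k(\beta)=q_{k-1}(\beta)\oplus p_{k-1}(\beta),\qquad
p_k(\beta)=-1+2^{q_k(\beta)}.
\]
\end{defn}

\begin{thm}[{Altman \cite[Theorem~3.15]{Altman}}]
\label{upper}
Let $X$ be a well-quasi-order of type $\beta$, and let $k<\omega$.  Then
$\finseq{\omega^k}{X}$, $\finseqeq{\omega^k}{X}$, and $\indec{\omega^k}{X}$ are
well-quasi-orders, and
\begin{align*}
o(\finseq{\omega^k}{X})&\le h(q_k(\beta)),\\
o(\finseqeq{\omega^k}{X})&\le h(q_k(\beta))\otimes p_k(\beta),\\
o(\indec{\omega^k}{X})&\le p_k(\beta).
\end{align*}
\end{thm}

For $k\ge1$ there are $k-1$ nested exponentials in $q_k$ and two more in $h$,
which gives Theorem~\ref{upper-intro}.

\begin{proof}
For $k=0$ the three orders are a point, $X$, and $X$, and the three bounds are
$1$, $\beta$, and $\beta$.  So let $k\ge1$.  Repeated contraction produces the
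alphabets
\[
Q_1=X,\qquad Q_{j+1}=Q_j\amalg P_j,\quad\text{where }P_j=\pfinz{Q_j}.
\]
Theorem~\ref{sets} and the formula for disjoint unions give, step by step,
$o(Q_k)\le q_k(\beta)$ and $o(P_k)\le p_k(\beta)$.  By Theorem~\ref{words} and
the formula for products, it therefore suffices to find order-reflecting maps
from our three orders to $Q_k^*$, $Q_k^*\times P_k$, and $P_k$, respectively.
By parts (1) and (2) of Proposition~\ref{key}, all iterates of $c$ are defined
and order-reflecting.

If $s$ has length less than $\omega^k$, then $c^{k-1}(s)$ is a finite word over
$Q_k$, by part (3).  So $c^{k-1}$ is the first map.

If $s$ has length $\omega^k$, then $c^{k-1}(s)$ is a single block over $Q_k$,
again by part (3).  Hence $c^k(s)=u_sS_s$, a word $u_s\in Q_k^*$ followed by one
letter $S_s\in P_k$.  If $u_s\le u_t$ and $S_s\le S_t$, then
$c^k(s)\le c^k(t)$, and so $s\le t$.  So $s\mapsto(u_s,S_s)$ is the second map.

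Finally, let $s,t\in\indec{\omega^k}{X}$ with $S_s\le S_t$.  By part (4),
applied $k$ times, the one-letter sequences $S_s$ and $S_t$ equal $c^k(s')$ and
$c^k(t')$ for nonempty tails $s'$ of $s$ and $t'$ of $t$.  Thus $s'\le t'$, and
as $s$ is indecomposable, $s\le s'\le t'\le t$.  So $s\mapsto S_s$ is the third
map.
\end{proof}

\begin{exmp}
Let $X=\{a,b\}$ be an antichain, and let
$s=a\,b^\omega\,aa\,b^\omega\,aaa\,b^\omega\cdots$, of length $\omega^2$.  No
two blocks of $s$ are equivalent, so treating whole blocks as letters would
produce an infinite image.  Contraction instead gives
\[
c(s)=a\,\{b\}\,aa\,\{b\}\,aaa\,\{b\}\cdots,
\]
which uses two letters.  This sequence is recurrent, so $c^2(s)$ is the single
letter $\{a,\{b\}\}\in P_2$.
\end{exmp}

\begin{rem}
Although we did not need it, Altman's representation theorem
\cite[Theorem~3.12]{Altman} also follows.  For a sequence over
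$Y\amalg\pfinz{Y}$, let $d$ replace each letter
$\{y_1,\ldots,y_n\}\in\pfinz{Y}$, enumerated in any way, by
$(y_1\cdots y_n)^\omega$.  The comparison of pieces in
Proposition~\ref{key}(2) shows that $d$ is monotone and that $d(c(s))\equiv s$.
Hence $d^j(c^j(s))\equiv s$ for all $j$.  In the three cases of the proof
above, $s$ is therefore equivalent to $d^{k-1}(c^{k-1}(s))$, to $d^k(u_sS_s)$,
and to $d^k(S_s)$.  These iterates of $d$, on $Q_k^*$, $Q_k^*\times P_k$, and
$P_k$, are the maps that Altman calls $\varphi_X$.
\end{rem}

\subsection{Other lengths $\alpha<\omega^\omega$}
\label{cnf}

As in \cite[Section~3.1]{Altman}, one can pass from powers of $\omega$ to all
lengths below $\omega^\omega$.

\begin{cor}[Altman]
Let $X$ be a well-quasi-order of type $\beta$, and put $f_k=h(q_k(\beta))$ and
$g_k=f_k\otimes p_k(\beta)$.  If $\alpha=\omega^{k_0}+\cdots+\omega^{k_r}$ with
$\omega>k_0\ge\cdots\ge k_r$, then
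\[
o(\finseqeq{\alpha}{X})\le\bigotimes_{i\le r}g_{k_i},\qquad
o(\finseq{\alpha}{X})\le
\bigoplus_{i\le r}\Bigl(f_{k_i}\otimes\bigotimes_{j<i}g_{k_j}\Bigr).
\]
Moreover, $o(\finseq{\omega^k+1}{X})\le f_k\otimes(1+p_k(\beta))$ for
$1\le k<\omega$.
\end{cor}

\begin{proof}
Cut a sequence of length $\alpha$ into parts of lengths
$\omega^{k_0},\ldots,\omega^{k_r}$.  Cut a shorter one into parts of lengths
$\omega^{k_0},\ldots,\omega^{k_{i-1}}$ and a last part of length less than
$\omega^{k_i}$, for the appropriate $i\le r$.  This gives order-reflecting maps
to a product and to a disjoint union of products, and Theorem~\ref{upper}
bounds each factor.

For the last claim, extend $s\mapsto(u_s,S_s)$ by sending each $s$ of length
less than $\omega^k$ to $(c^{k-1}(s),\emptyset)\in Q_k^*\times\pfin{Q_k}$.
Since $c$ fixes finite words, an inequality between pairs still implies
$c^k(s)\le c^k(t)$, and hence $s\le t$.
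\end{proof}

\section{Lower bounds}
\label{seclower}

For lower bounds we need order-reflecting maps in the opposite direction.  The
next proposition and its proof are a condensed form of
\cite[Proposition~4.1]{Altman}.  Write $Z_j=\indec{\omega^j}{X}$.

\begin{prop}
\label{back}
For each $j<\omega$ there are order-reflecting maps
\[
Z_j^*\to\finseq{\omega^{j+1}}{X}\qquad\text{and}\qquad\pfinz{Z_j}\to Z_{j+1}.
\]
\end{prop}

\begin{proof}
The first map is concatenation.  Take an embedding of $s_1\cdots s_m$ in
$t_1\cdots t_n$, with all factors in $Z_j$, and let $t_{g(i)}$ be the last
factor that receives a position of $s_i$.  It receives a nonempty tail of
$s_i$, so $s_i\le t_{g(i)}$ by indecomposability.  That tail has length
$\omega^j$, so it fits in no proper initial segment of $t_{g(i)}$.  Hence
$g(i+1)>g(i)$ for $i<m$, and $g$ is an embedding of words over $Z_j$.

The second map sends $\{s_1,\ldots,s_m\}$, in some fixed enumeration, to
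$(s_1\cdots s_m)^\omega$.  This has finite image and length $\omega^{j+1}$, and
each of its nonempty tails contains a copy of the whole.  An embedding of
$(s_1\cdots s_m)^\omega$ in $(t_1\cdots t_n)^\omega$ sends the first period to a
bounded set of positions, so $s_1\cdots s_m\le(t_1\cdots t_n)^r$ for some finite
$r$.  By the first paragraph, each $s_i$ embeds in one of $t_1,\ldots,t_n$.
\end{proof}

To apply this repeatedly, we need an invariant that keeps growing as we take
finite power sets.  The \emph{width} $w(Y)$ of a well-quasi-order is the rank
of the tree of finite sequences of pairwise incomparable elements.  Such
sequences are bad, so $w(Y)\le o(Y)$.  The inequality in the next theorem is
also among the tools of Chopra and Pakhomov \cite{CP}.

\begin{thm}[{Abriola et al.\ \cite[Theorem~3.11 and Section~4]{Abriola}}]
\label{width}
If $Y$ is a well-quasi-order of infinite width, then $w(\pfin{Y})\ge2^{w(Y)}$.
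For every infinite ordinal $\beta$ there is a well partial order $H_\beta$ with
$w(H_\beta)=o(H_\beta)=\beta$.
\end{thm}

The inequality also holds for $\pfinz{Y}$, because the empty set is comparable
with every other set.

\begin{thm}
\label{lower}
Put $r_1(\beta)=\beta$ and $r_{k+1}(\beta)=-1+2^{r_k(\beta)}$.  For every
ordinal $\beta$ there is a well partial order $X$ of type $\beta$ such that
\[
o(\finseq{\omega^k}{X})\ge h(r_k(\beta))
\]
for $k=1,2$, and, if $\beta$ is infinite, for all $1\le k<\omega$.
\end{thm}

\begin{proof}
For any $X$, let $R_1=X=Z_0$ and $R_{k+1}=\pfinz{R_k}$.  An order-reflecting map
$A\to B$ induces order-reflecting maps $\pfinz{A}\to\pfinz{B}$ and $A^*\to B^*$.
So Proposition~\ref{back} gives, by induction, an order-reflecting map
$R_k\to Z_{k-1}$, and then one from $R_k^*$ to $\finseq{\omega^k}{X}$.  Thus
$o(\finseq{\omega^k}{X})\ge h(o(R_k))$.

If $\beta$ is finite, let $X$ be an antichain of size $\beta$; then
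$o(R_1)=\beta$ and $o(R_2)=2^\beta-1$.  If $\beta$ is infinite, let $X=H_\beta$;
then $o(R_k)\ge w(R_k)\ge r_k(\beta)$ for all $k$, by induction using
Theorem~\ref{width}.
\end{proof}

For $k=2$ this is \cite[Theorem~4.6]{Altman}.  The argument does not cover
finite $\beta$ with $k\ge3$, and it does not determine where the optimal bound
lies between $h(r_k(\beta))$ and $h(q_k(\beta))$.

\end{document}
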